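# The driven Fermi polaron beyond the $T$ matrix: exact limits at strong and weak drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A radio-frequency field turns the Fermi polaron into a quasiparticle that can be tuned in the laboratory. However, at unitarity the damping of its Rabi oscillations is known analytically only to leading order at very strong drive, and their connection to the impurity's spectrum remains unsettled. Here, we obtain controlled results at both ends of the range of drives. At strong drive, the Pauli principle reduces the problem to two weakly coupled polarons whose energies are related by analytic continuation. At zero temperature, this gives in closed form the zero crossing of the steady-state magnetization through third order in $(E_F/\Omega_0)^{1/2}$, and the Rabi frequency and decay rate through fourth order. At nonzero temperature, the Rabi frequency falls below the spectral splitting by the elastic collision rate. At weak drive and zero temperature, the decay rate grows as the square of the Rabi frequency, with a coefficient fixed by the energy and mass of the undriven polaron. The non-self-consistent $T$ matrix misses this power law and fails at third order in the strong-drive expansion.

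---

Rabi oscillations are a standard probe of Fermi polarons. Their frequency is read as a measure of the quasiparticle residue, and their damping as a measure of the lifetime [1–4]. Vivanco *et al.* [5] tested this reading in a uniform $^6$Li gas, with bare Rabi frequencies $\Omega_0$ up to about ten times the Fermi energy $E_F$. They measured the detuning $\Delta_0$ at which the steady-state magnetization vanishes, together with the frequency $\Omega_R$ and decay rate $\Gamma$ of the oscillations at that detuning. They found that $(\Omega_R/\Omega_0)^2$ exceeds one at strong drive, and that $\Gamma$ is non-monotonic with no clear plateau at weak drive. They left open how the oscillations are related to the equilibrium spectrum.

The problem has been studied with variational, $T$-matrix and kinetic approximations [4–8]. The closest analytical work is that of Mulkerin, Levinsen and Parish [8]. They derived exact thermodynamic relations and the leading strong-drive terms, which already give $\Omega_R>\Omega_0$. Bleu *et al.* [9] solved the driven two-body problem for general scattering lengths. Recent matrix-product-state simulations on a momentum grid reproduce the measurements, including the range where the in-medium $T$ matrix underestimates $\Gamma$ [10]. The damping at weak drive is also unexplained in a recent heavy-impurity experiment [11].

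Here, we carry the strong-drive expansion two orders further for $\Delta_0$ and three orders further for $\Omega_R$ and $\Gamma$. We find the first term by which the Rabi signal departs from the spectral functions, and we derive the weak-drive law for $\Gamma$. None of these results rests on a truncation of the number of particle-hole pairs. The derivations are given in the Supplementary Material (SM).

We consider one impurity with internal states $|\!\uparrow\rangle$ and $|\!\downarrow\rangle$ in an ideal Fermi gas of atoms with the same mass $m$, and set $\hbar=k_B=1$ (see Methods). State $|\!\uparrow\rangle$ interacts with the bath at unitarity, and $|\!\downarrow\rangle$ has a small scattering length $a_\downarrow$. At strong drive the small parameters are

$$
x=\sqrt{2E_F/\Omega_0},\qquad y=k_Fa_\downarrow ,
$$

and we count $y$ as being of order $x$.

At detuning $\Delta$, the drive splits the dressed states $|\pm\rangle$ by $W=\sqrt{\Omega_0^2+\Delta^2}$ and introduces the momentum $\kappa=\sqrt{mW}$. On resonance the dressed scattering lengths are [8,9]

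$$
k_Fa_-=2y-x,\qquad k_Fa_+=2y-ix. \tag{1}
$$

The upper one is complex because a collision can release the energy $W$. Both are small, although the bare interaction is resonant. Moreover, two identical bath atoms rarely come within $1/\kappa$ of the impurity together, so the three-body forces induced by the drive begin only at order $x^6E_F$.

Through fifth order, each dressed state is therefore a weakly coupled polaron determined by its two-body phase shift. Write the ground-state energy as $(\Delta-W)/2+\mathcal E(\kappa,\xi)$, with $\xi=\Delta/W$. At $T=0$, the Rabi oscillation is the beat between the two polarons, and

$$
\Omega_R-\frac{i\Gamma}{2}=W+\mathcal E(-i\kappa,-\xi)-\mathcal E(\kappa,\xi) \tag{2}
$$

holds term by term through fifth order. The steady-state magnetization is a derivative of the same function $\mathcal E$. One equation of state thus determines all three measured quantities.

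For $y=0$, $T=0$ and $\Delta=\Delta_0$, we obtain

$$
\frac{\Delta_0}{E_F}=-\frac{16}{3\pi}x+\frac{16}{\pi^2}x^2-\left(\frac{32}{\pi^3}-\frac{26}{15\pi}\right)x^3+O(x^4), \tag{3}
$$

$$
\frac{\Omega_R-\Omega_0}{E_F}=\frac{4}{3\pi}x-\frac{4}{\pi^2}x^2+\zeta x^3+O(x^5), \tag{4}
$$

$$
\frac{\Gamma}{E_F}=\frac{8}{3\pi}x-2\zeta x^3+\frac{128}{9\pi^2}x^4+O(x^5), \tag{5}
$$

where $\zeta=8/(3\pi^3)-7/(90\pi)\approx0.0612$. The fourth-order polaron energy is not needed, because $i^4=1$ makes it cancel in Eq. (2).

The first terms of Eqs. (3) and (4) are those of Ref. [8], and the first term of Eq. (5) follows from the complex scattering length given there. To our knowledge, the other terms are new. The in-medium $T$ matrix, evaluated at the dressed poles, reproduces the second order but not the third (see SM).

Table I shows that the corrections matter at the largest drives of Ref. [5]. For $y=0$, the second order reduces both $|\Delta_0|$ and the frequency shift by 43%. The experimental value $y=0.16$ raises $\Gamma$ by about 30%. The asymptote for $\Gamma$ used in Ref. [5] is $\sqrt2$ times the first term of Eq. (5), because it takes the self-energy midway between the dressed levels. At this drive and $T=0$, the $y$ correction makes up most of that numerical difference.

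**Table I.** Successive terms of the expansions at $\Omega_0=10E_F$ and $T=0$, in units of $E_F$. The rows with $y=0.16$ use Eq. (10). Blank entries were not calculated.

| Quantity | $y$ | 1st order | 2nd order | 3rd order | 4th order |
|---|---|---|---|---|---|
| $\Delta_0$ | 0 | −0.759 | +0.324 | −0.043 | |
| $\Delta_0$ | 0.16 | −0.488 | +0.059 | −0.013 | |
| $\Omega_R-\Omega_0$ | 0 | 0.190 | −0.081 | +0.005 | 0 |
| $\Omega_R-\Omega_0$ | 0.16 | 0.190 | −0.023 | −0.002 | |
| $\Gamma$ | 0 | 0.380 | 0 | −0.011 | +0.058 |
| $\Gamma$ | 0.16 | 0.380 | +0.116 | −0.003 | |

The expansion also separates the Rabi frequency from the residue. For $y=0$, the residue of the lower dressed polaron is $1-2x^2/\pi^2+O(x^3)$, whereas $(\Omega_R/\Omega_0)^2=1+4x^3/(3\pi)+O(x^4)$. The two depart from one at different orders and in opposite directions. At strong drive, the excess over one is a level shift of a well-defined quasiparticle.

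We now turn to nonzero temperature. For any fixed $T/E_F$, through second order,

$$
\begin{aligned}
\frac{\Delta_0}{E_F}&=\frac{16}{3\pi}(y-x)\left[1+\frac{3r}{\pi}(2y-x)\right],\\
\frac{\Omega_R-\Omega_0}{E_F}&=\frac{4x}{3\pi}\left[1+\frac{3r}{\pi}(2y-x)\right]-s\,x^2,\\
\frac{\Gamma}{E_F}&=\frac{8x}{3\pi}\left[1+\frac{6r}{\pi}y\right].
\end{aligned} \tag{6}
$$

The functions $r(T)$ and $s(T)$ are ideal-gas integrals, defined in Eq. (S15). At low temperature, $r\simeq1-T/E_F$ and $s\simeq(2\pi/3)(T/E_F)^2$.

Two consequences follow for $y=0$. First, $\Gamma$ has no second-order term at any temperature. Second, the elastic collision rate of the lower polaron, $\gamma_{\rm el}=sx^2E_F$, appears as a frequency shift:

$$
\Omega_R=\Omega_{\rm spec}-\gamma_{\rm el}+O(x^3E_F),\qquad \Omega_{\rm spec}=\Omega_0-\frac{\Delta_0}{4}+O(x^3E_F). \tag{7}
$$

Here $\Omega_{\rm spec}$ is the thermally averaged splitting of the two spectral peaks. The shift comes from interference between scattering in the two dressed states, whose amplitudes differ in phase by $\pi/2$. It is the degenerate-gas counterpart of the interference term in pressure broadening [12], and it is lost when the Rabi signal is factorized into spectral functions. Equation (7) allows $\gamma_{\rm el}$ to be extracted from $\Omega_R$ and $\Delta_0$.

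At weak drive, $\Omega_0\ll E_F$, the small parameter is phase space. The drive mixes $|\!\downarrow\rangle$ with the attractive polaron of energy $E_p$, mass $m^*$ and residue $Z$. This gives $\Delta_0\simeq E_p$ and $\Omega_R\simeq\sqrt Z\,\Omega_0$ [2,8]. At $T=0$, the upper mixed state decays into the lower one by emitting a particle-hole pair. Recoil restricts the momentum transfer to $Q\ll k_F$, where the scattering amplitude is fixed by thermodynamics, as in the Fermi-liquid theory of Bruun *et al.* [13]. For $y=0$ we find

$$
\Gamma=\frac{\pi}{16}\left(\frac{dE_p}{dE_F}\right)^2\varphi\!\left(\frac{m^*}{m}\right)\frac{\Omega_R^2}{E_F}\,[1+o(1)],\qquad
\varphi(\eta)=\frac{\eta^2\ln\eta}{(\eta-1)^2}+\frac{\eta(\eta-3)}{2(\eta-1)}, \tag{8}
$$

with $\varphi(1)=1$. This law holds at any coupling for which the ground state is a polaron with $Z>0$. At unitarity $dE_p/dE_F=E_p/E_F$, and the Monte Carlo values $E_p\approx-0.61E_F$ and $m^*\approx1.20m$ [14] give $\Gamma\approx0.085\,\Omega_R^2/E_F$.

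There is therefore no weak-drive plateau at $T=0$. The decay rate rises as $\Omega_0^2$ at one end and falls as $\Omega_0^{-1/2}$ at the other. The non-self-consistent $T$ matrix gives only $\Gamma=O(\Omega_0^4)$ at weak drive, because its final states contain no polaron (see SM). This is consistent with the underestimate reported in Ref. [10].

At $T>0$, thermal collisions add a floor to $\Gamma$, for which we have only an estimate. Setting $m^*=m$, the floor is half the collisional linewidth, or about $0.06E_F$ at $T=0.25E_F$. The smallest rate measured in Ref. [5] is $0.072(5)E_F$.

In conclusion, the zero-temperature Rabi oscillation is the beat of two polaron poles at both strong and weak drive, and its decay rate has a closed form in both limits. At strong drive and nonzero temperature, Eq. (7) gives the leading departure from that picture. Our expansions do not reach the maximum of $\Gamma$ near $\Omega_0\approx3E_F$. They fix the behavior on either side of it and can serve as benchmarks for simulations such as those of Ref. [10].

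## Methods

**Model Hamiltonian.** We use the model of Ref. [5]. In the rotating frame,

$$
H=\frac{\mathbf p^2}{2m}+\frac{\Omega_0}{2}\sigma_x+\Delta P_\downarrow+H_{\rm bath}+V_\uparrow P_\uparrow+V_\downarrow P_\downarrow. \tag{9}
$$

Here $P_\alpha$ projects on the internal state $\alpha$, and $V_\alpha$ is a zero-range interaction with scattering length $a_\alpha$, with $1/a_\uparrow=0$. The magnetization is $\mathcal M=\langle\sigma_z\rangle$. The impurity starts in $|\!\downarrow\rangle$, in equilibrium with the bath. As in Refs. [5,8], the steady state is taken to be thermal.

**Status of the results.** The results are asymptotic expansions, with remainders determined by power counting. We claim neither convergence nor mathematical error bounds. Equation (8) takes as input that the undriven polaron is a Landau quasiparticle, as found at unitarity by diagrammatic Monte Carlo [14,15].

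**Definition of $\Omega_R$ and $\Gamma$.** They are defined by the dominant oscillating term of the signal, $-\mathrm{Re}[Ae^{-i\Omega_Rt-\Gamma t/2}]$. At strong drive and $T=0$, the rest of the signal is of order $x^3$, up to logarithms, at times $t\sim1/\Gamma$. A single-frequency fit therefore measures Eqs. (4) and (5) through third order. Their fourth-order terms refer to the poles themselves.

**Nonzero $a_\downarrow$.** Let $c_1=4/(3\pi)$, $c_2=2/\pi^2$ and $c_3=8/(3\pi^3)-8/(45\pi)$. At $T=0$, through third order,

$$
\begin{aligned}
\Delta_0/E_F&=4(y-x)\left[c_1+2c_2(2y-x)+3c_3(2y-x)^2\right]-2x^3/(5\pi),\\
(\Omega_R-\Omega_0)/E_F&=c_1x+2c_2x(2y-x)+12c_3xy(y-x)+\zeta x^3,\\
\Gamma/E_F&=2c_1x+8c_2xy+24c_3xy^2-2\zeta x^3 .
\end{aligned} \tag{10}
$$

For $a_\downarrow>0$ there is a deep dimer. It forms only in three-body collisions, so the steady state is understood as the metastable state without it. The weak-drive law for $y\neq0$ is Eq. (S22).

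## References

[1] P. Massignan *et al.*, Rev. Mod. Phys. **98**, 035002 (2026).
[2] C. Kohstall *et al.*, Nature **485**, 615 (2012).
[3] F. Scazza *et al.*, Phys. Rev. Lett. **118**, 083602 (2017).
[4] H. S. Adlong *et al.*, Phys. Rev. Lett. **125**, 133401 (2020).
[5] F. J. Vivanco *et al.*, Nat. Phys. **21**, 564 (2025); arXiv:2308.05746.
[6] H. Hu and X.-J. Liu, Phys. Rev. A **108**, 063312 (2023).
[7] T. Wasak *et al.*, arXiv:2205.05941.
[8] B. C. Mulkerin, J. Levinsen and M. M. Parish, Phys. Rev. A **109**, 023302 (2024); arXiv:2308.06659.
[9] O. Bleu, B. C. Mulkerin, C. R. Cabrera, J. Levinsen and M. M. Parish, arXiv:2503.10976.
[10] Z. Yang, W. Li, Z. Shuai and F. Chen, arXiv:2612.46106.
[11] M. Rautenberg *et al.*, arXiv:2609.09129.
[12] M. Baranger, Phys. Rev. **112**, 855 (1958).
[13] G. M. Bruun, A. Recati, C. J. Pethick, H. Smith and S. Stringari, Phys. Rev. Lett. **100**, 240406 (2008).
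[14] N. V. Prokof'ev and B. V. Svistunov, Phys. Rev. B **77**, 125101 (2008); values as quoted by L. Pollet, arXiv:1206.0781.
[15] J. Vlietinck, J. Ryckebusch and K. Van Houcke, Phys. Rev. B **87**, 115133 (2013).
[16] H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A **678**, 277 (2000).
[17] E. Braaten, H.-W. Hammer and G. P. Lepage, Phys. Rev. D **94**, 056006 (2016).
[18] D. S. Petrov, Phys. Rev. A **67**, 010703(R) (2003); T. Moser and R. Seiringer, Commun. Math. Phys. **356**, 329 (2017).
[19] R. F. Bishop, Ann. Phys. (N.Y.) **78**, 391 (1973).
[20] M. Cetina *et al.*, Science **354**, 96 (2016).
[21] M. Knap, D. A. Abanin and E. Demler, Phys. Rev. Lett. **111**, 265302 (2013).
[22] M. Cetina *et al.*, Phys. Rev. Lett. **115**, 135302 (2015).

---

# Supplementary material

We use units with $k_F=E_F=1$. Then $2m=1$, the bath density is $n=1/(6\pi^2)$, $a_\downarrow=y$ and $\kappa^2=W/2$. Momentum sums stand for $\int d^3k/(2\pi)^3$, and $n_{\mathbf k}$ is the Fermi function.

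## I. Effective theory for the strongly driven impurity

We solve the two-body problem, show that it determines the many-body problem through fifth order, and calculate the polaron energy.

### A. Dressed-state scattering

The dressed states are $|-\rangle=u|\!\uparrow\rangle-v|\!\downarrow\rangle$ and $|+\rangle=v|\!\uparrow\rangle+u|\!\downarrow\rangle$, with $u^2=(1+\xi)/2$ and $v^2=(1-\xi)/2$. Their energies are $E_\pm=(\Delta\pm W)/2$.

Only $s$ waves scatter. The reduced radial wave function $\chi(r)$ obeys the zero-range conditions $\chi_\uparrow'(0)=0$ and $\chi_\downarrow(0)=-y\chi_\downarrow'(0)$. For a collision in $|-\rangle$ with relative momentum $k<\kappa$,

$$
\chi=|-\rangle\sin(kr+\delta_-)+|+\rangle Be^{-Kr},\qquad K=\sqrt{\kappa^2-k^2}.
$$

The two conditions read

$$
uk\cos\delta_-=vBK,\qquad -v\sin\delta_-+uB=y\,(vk\cos\delta_-+uBK). \tag{S1}
$$

Eliminating $B$ gives

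$$
-\frac{\tan\delta_-}{k}=\frac{1}{1-\xi}\left[2y-\frac{1+\xi}{\sqrt{\kappa^2-k^2}}\right]. \tag{S2}
$$

For a collision in $|+\rangle$, the roles of $u$ and $v$ are exchanged. The second channel is now an outgoing wave, so $K\to-i\sqrt{\kappa^2+k^2}$ and

$$
-\frac{\tan\delta_+}{k}=\frac{1}{1+\xi}\left[2y-\frac{i(1-\xi)}{\sqrt{\kappa^2+k^2}}\right]. \tag{S3}
$$

At $k=0$ these expressions agree with Ref. [9]. We write $-\tan\delta_\sigma/k=a_\sigma+b_\sigma k^2+\dots$. Every Taylor coefficient of Eq. (S3) follows from that of Eq. (S2) by

$$
(\kappa,\xi)\to(-i\kappa,-\xi). \tag{S4}
$$

At $\xi=0$ we have $\kappa=1/x$. This gives Eq. (1), along with $b_-=-x^3/2$ and $b_+=ix^3/2$.

### B. Low-energy Hamiltonians and power counting

We use the effective theory of dilute Fermi gases [16] and its extension to inelastic collisions with a large energy release [17]. Choose $\Lambda$ with $1\ll\Lambda\ll\kappa$, and call a state *slow* if it contains no momentum above $\Lambda$. The relevant slow states form two bands, built on $E_-$ and $E_+$.

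Consider an amplitude within band $\sigma$. An intermediate state outside that band involves either the energy $W$ or a large momentum. A subdiagram made of such states can be expanded in the slow momenta and energies that enter it, so it acts as a local vertex. For $\sigma=+$ a fast pair can be on shell. Its threshold is a distance $W$ away, so the expansion remains valid, with complex coefficients, as Eq. (S3) shows explicitly. The Fermi sea occupies only slow states, so the vertices are those of the vacuum. Hence

$$
H_\sigma=E_\sigma+\mathbf p^2+H_{\rm bath}+V^{(2)}_\sigma+V^{(3)}_\sigma+\dots \tag{S5}
$$

There is no one-body correction, because an isolated dressed impurity propagates freely.

The two-body vertex is fixed by the phase shift. Off-shell terms can be traded for many-body vertices by a field redefinition. With power divergences subtracted,

$$
\langle\mathbf k'|V^{(2)}_\sigma|\mathbf k\rangle=8\pi\left[a_\sigma+\tfrac12b_\sigma(k^2+k'^2)+\dots\right]. \tag{S6}
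$$

The successive terms are of order $x$, $x^3$, $x^5$, and so on.

The three-body vertex annihilates two bath fermions at one point and creates two. The bath field obeys $d(\mathbf r)^2=0$, so each pair needs a gradient. The leading operator is the impurity density times $(d\nabla d)^\dagger\cdot(d\nabla d)$, and its coefficient has the dimension $({\rm length})^6/m$. The equal-mass zero-range model needs no three-body parameter [18], and the drive is a bounded perturbation that does not change this. The only available lengths are thus $1/\kappa$ and $y$, and $V_\sigma^{(3)}=O(x^6)$. Vertices with more fermions are smaller still.

After subtraction, the remaining loop integrals contain only $k_F$ and $T$. The order of a diagram is therefore the sum of the orders of its vertices.

It follows that, through fifth order, the $T=0$ energy shifts of an impurity at rest in the two bands are the same polynomial in the coefficients of Eq. (S6). By Eq. (S4), these shifts are $\mathcal E(\kappa,\xi)$ and $\mathcal E(-i\kappa,-\xi)$.

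### C. Dressed-state polaron energy

Bishop expanded the energy of an undriven hard-sphere impurity [19]. Its first two orders are universal, but the third depends on the potential, so we derive what is needed here.

Drop the index $\sigma$ and let $g=8\pi a$. A state with a particle $\mathbf k$, a hole $\mathbf q$ and impurity momentum $\mathbf q-\mathbf k$ has excitation energy $D=2\mathbf k\cdot(\mathbf k-\mathbf q)>0$. Between such states, the contact interaction has matrix elements

$$
g\,(n\,\delta_{\mathbf{kk}'}\delta_{\mathbf{qq}'}+\delta_{\mathbf{qq}'}-\delta_{\mathbf{kk}'}).
$$

At third order, the first term cancels against the first-order shift. Rayleigh–Schrödinger theory then gives

$$
\mathcal E=\sum_{q<1}\left(g+2\pi bq^2\right)-g^2\sum_{q<1<k}\frac1D+g^3\left[\sum_{q<1}\Big(\sum_{k>1}\frac1D\Big)^2-\sum_{k>1}\Big(\sum_{q<1}\frac1D\Big)^2\right]+O(x^4). \tag{S7}
$$

The subtracted principal-value sum of $1/D$ over all $\mathbf k$ vanishes. The sum over $k>1$ is therefore minus the sum over $k<1$. Angular and radial integration give

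$$
\sum_{k>1}\frac1D=-\frac{\ell(q)}{8\pi^2},\qquad \sum_{q<1}\frac1D=\frac{\ell(k)}{8\pi^2},\qquad \ell(q)=1+\frac{1-q^2}{2q}\ln\left|\frac{1+q}{1-q}\right|. \tag{S8}
$$

The first-order sum in Eq. (S7) is $4a/(3\pi)+b/(5\pi)$. Since $\int_0^1q^2\ell\,dq=1/2$, the second-order term is $2a^2/\pi^2$. The third-order term is $4a^3(I_<-I_>)/\pi^3$, where

$$
I_<=\int_0^1q^2\ell^2dq,\qquad I_>=\int_1^\infty q^2\ell^2dq.
$$

To evaluate $I_<$, write $q\ell=q+(1-q^2)\,\mathrm{artanh}\,q$ and square it. Substituting $q=\tanh\theta$ in the last term gives

$$
I_<=\tfrac13+\tfrac13+j_6,\qquad j_l=\int_0^\infty\theta^2\,\mathrm{sech}^l\theta\,d\theta .
$$

Two integrations by parts give $l^2j_l-l(l+1)j_{l+2}=2\int_0^\infty\mathrm{sech}^l\theta\,d\theta$. Starting from $j_2=\pi^2/12$, we obtain $j_4=(\pi^2-6)/18$ and $j_6=2\pi^2/45-1/3$. Hence $I_<=1/3+2\pi^2/45$.

To evaluate $I_>$, note that $2q\ell(q)=\mathrm P\!\int_{-1}^1dz\,(1-z^2)/(q-z)$. The Hilbert transform preserves the $L^2$ norm, so

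$$
I_<+I_>=\frac{\pi^2}{8}\int_{-1}^1(1-z^2)^2dz=\frac{2\pi^2}{15}.
$$

Therefore $I_<-I_>=2/3-2\pi^2/45$. With the constants $c_j$ defined in Methods,

$$
\mathcal E=c_1a+c_2a^2+c_3a^3+\frac{b}{5\pi}+O(x^4). \tag{S9}
$$

The residue is $1-g^2\sum D^{-2}+O(x^3)$. Take the $z$ axis along $\mathbf Q=\mathbf k-\mathbf q$, so that $D=2Qk_z$. At fixed $k_z>0$, the integral $\int dq_z\,d^2q_\perp/(2\pi)^2$ over $q<1<k$ equals $\min(k_z^3,1)/(3\pi)$. Thus

$$
\sum_{q<1<k}\frac1{D^2}=\frac{1}{16\pi^3}\int_0^\infty\frac{dk_z}{k_z^2}\,\frac{\min(k_z^3,1)}{3\pi}=\frac1{32\pi^4}. \tag{S10}
$$

The residue is therefore $1-2a^2/\pi^2+O(x^3)$.

### D. Comparison with the static impurity and the $T$ matrix

Equation (S7) can be tested on a static impurity, for which $g=4\pi a$ and $D=k^2-q^2$. The function $\ell$ is replaced by $1-(q/2)\ln|(1+q)/(1-q)|$, and the prefactor $4/\pi^3$ by $8/\pi^3$. The same steps give $I_<=\pi^2/60$ and $I_>=\pi^2/30$, so the third-order energy is $-2a^3/(15\pi)$. This agrees with the expansion of the exact result $(2/\pi)\int_0^1k\arctan(ka)\,dk$ from Fumi's theorem.

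For $y=\xi=0$, the lower pole of the in-medium $T$-matrix approximation [5,6,8] obeys

$$
\mathcal E=\sum_{q<1}\left[-\frac{\sqrt{\kappa^2-q^2/4}}{8\pi}+\sum_{k>1}\frac{1}{D-\mathcal E}\right]^{-1}+O(x^4).
$$

Its expansion reproduces $c_1$, $c_2$ and the $b$ term, which checks the matching in Eq. (S6). It lacks the hole-scattering integral $I_>$. By Eq. (S10), it contains instead a term $-c_1c_2a^3$, because its internal impurity line is not shifted. It therefore gives $8/(45\pi)-4/(3\pi^3)\approx0.0136$ in place of $c_3\approx0.0294$.

## II. Magnetization at strong drive

### A. Zero crossing

The steady-state magnetization is $\mathcal M=1-2\,\partial F/\partial\Delta$ [8], where $F=E_-+\mathcal E$ at $T=0$. Using $\partial W/\partial\Delta=\xi$ and $\partial\xi/\partial\Delta=(1-\xi^2)/W$, we find

$$
\mathcal M=\xi\,(1-2\partial_W\mathcal E)-\frac{2(1-\xi^2)}{W}\,\partial_\xi\mathcal E .
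$$

Since $\mathcal E=O(x)$ and $W\simeq2/x^2$, the root lies at $\xi=O(x^3)$. Hence

$$
\Delta_0=2\,\partial_\xi\mathcal E\big|_{\xi=0}+O(x^4). \tag{S11}
$$

At $\xi=0$, Eq. (S2) gives $\partial_\xi a_-=2(y-x)$ and $\partial_\xi b_-=-x^3$. Inserting Eq. (S9) yields the first line of Eq. (10), and Eq. (3) for $y=0$.

### B. Connecting Rabi oscillations to the dressed-state polarons

In the dressed basis,

$$
|\!\downarrow\rangle=u|+\rangle-v|-\rangle,\qquad \sigma_z=\xi(P_--P_+)+2uv\left(|+\rangle\langle-|+{\rm h.c.}\right).
$$

Near the zero crossing, where $\xi=O(x^3)$, this gives

$$
\mathcal M(t)=-\mathrm{Re}\,C(t)+O(x^3),\qquad C(t)=\mathrm{Tr}\left[\rho\,e^{iH_-t}e^{-iH_+t}\right]. \tag{S12}
$$

Here $\rho$ is the initial state of the impurity's motion and the bath. Remainders in the time domain are understood up to logarithms.

A decay from $|+\rangle$ leaves a fast pair, which is orthogonal to all slow states and drops out of the interference. The anti-Hermitian part of $H_+$ describes this loss. The remainder in Eq. (S12) contains the term proportional to $\xi$ and the local corrections to the initial state and to $\sigma_z$. The latter require a bath atom within $1/\kappa$ of the impurity, so they are of order $n/\kappa^3$.

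The Rabi signal is thus a Ramsey signal [20] between two weakly coupled polarons. At $T=0$, we split each time evolution into its pole and its particle-hole continuum. There are three kinds of terms.

1. The pole–pole term has weight $1+O(x^2)$. It oscillates at the complex frequency $\lambda$ given by the right-hand side of Eq. (2).
2. The pole–continuum terms are $O(x^2/t)$. Indeed, the continuum weight $g^2J(\omega)/\omega^2$ tends to a constant at threshold, by Eq. (S18) below.
3. The continuum–continuum term has weight $O(x^2)$. The first-order shift $g_\sigma n$ is common to all slow states, so its beat frequencies differ from $\lambda$ only by $O(x^2)$. It therefore deviates from a multiple of $e^{-i\lambda t}$ by $O(x^4t)$.

For $t\sim1/\Gamma\sim1/x$, we conclude that $C(t)=Ae^{-i\lambda t}+O(x^3)$ with $A=1+O(x^2)$. This identifies $\lambda$ with $\Omega_R-i\Gamma/2$ and establishes Eq. (2).

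At $\xi=0$, Eq. (1) gives

$$
\begin{aligned}
a_+-a_-&=(1-i)x,\\
a_+^2-a_-^2&=4(1-i)xy-2x^2,\\
a_+^3-a_-^3&=12(1-i)xy^2-12x^2y+(1+i)x^3 .
\end{aligned} \tag{S13}
$$

In addition, $b_+-b_-=(1+i)x^3/2$. Inserting these into Eq. (S9) yields the last two lines of Eq. (10), with $\zeta=c_3+1/(10\pi)$. Moving from $\Delta=0$ to $\Delta_0$ changes $\lambda$ only at fourth order.

For $y=0$, the fourth order can also be found. At $\xi=0$, the fourth-order part of $\mathcal E$ is a number times $\kappa^{-4}$. It is invariant under Eq. (S4) and cancels in $\lambda$. What remains is the effect of the detuning $\Delta_0=-4c_1x+O(x^2)$, for which $\xi=-2c_1x^3+O(x^4)$. This adds two terms to $\lambda$:

$$
W-\Omega_0\simeq4c_1^2x^4,\qquad c_1\xi\,\partial_\xi(a_+-a_-)\simeq-4(1+i)c_1^2x^4 .
$$

Their real parts cancel, and $\Gamma$ gains $8c_1^2x^4=128x^4/(9\pi^2)$. This completes Eqs. (4) and (5).

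### C. Nonzero temperature

Through second order, the interaction is $g_\sigma(n+\delta n)$, where $\delta n$ is the fluctuation of the bath density at the impurity. The free correlation function of $\delta n$ is $\int d\omega\,J(\omega)e^{-i\omega t}$, with

$$
J(\omega)=\Big\langle\sum_{\mathbf q,\mathbf k}n_{\mathbf q}(1-n_{\mathbf k})\,\delta(\omega-D)\Big\rangle,\qquad D=2(\mathbf k-\mathbf q)\cdot(\mathbf k-\mathbf p).
$$

The brackets denote the Maxwell average over the impurity momentum $\mathbf p$. The time-ordered double integral of this correlation function is

$$
\Phi(t)=\int d\omega\,J(\omega)\,\frac{1-i\omega t-e^{-i\omega t}}{\omega^2}.
$$

Expanding both exponentials in Eq. (S12) gives

$$
\ln C=-i\left[W+n(g_+-g_-)\right]t-g_+^2\Phi-g_-^2\Phi^*+g_+g_-(\Phi+\Phi^*)+\dots \tag{S14}
$$

At long times, $\Phi=(S/2+iR)\,t+O(1)$. After the vacuum subtraction,

$$
R=\Big\langle\mathrm P\sum_{\mathbf q,\mathbf k}\frac{n_{\mathbf q}n_{\mathbf k}}{D}\Big\rangle\equiv\frac{r(T)}{32\pi^4},\qquad S=2\pi J(0)\equiv\frac{s(T)}{64\pi^2}. \tag{S15}
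$$

The omitted terms are $O(x^3t)$ and $O(x^4t^2)$. The latter comes from the spread of the second-order shifts, since the first-order shift has no spread. Initial correlations due to $y$ add a bounded $O(x^2)$ term. At $t\sim1/x$, all of these are $O(x^2)$, while the retained second-order terms are $O(x)$. Hence

$$
\Omega_R-\frac{i\Gamma}2=W+n(g_+-g_-)+(g_+^2-g_-^2)R-\frac i2(g_+-g_-)^2S+O(x^3). \tag{S16}
$$

Because $(a_+-a_-)^2=-2ix^2$, the term containing $S$ is real and equals $-sx^2$. With Eq. (S13), this gives the last two lines of Eq. (6).

The thermally averaged spectral poles lie at $E_\sigma+g_\sigma n+g_\sigma^2(R-iS/2)$. They account for every term of Eq. (S14) except the one in $g_+g_-$, which adds $ig_+g_-S$ to Eq. (S16). For $y=0$ we have $g_+=ig_-$, so this addition is $-g_-^2S=-\gamma_{\rm el}$.

For the steady state, the upper band has the exponentially small weight $e^{-W/T}$. The second-order free energy of the lower band is

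$$
-\frac{g_-^2}{2}\int d\omega\,J(\omega)\frac{1-e^{-\omega/T}}{\omega}=g_-^2R,
$$

where we used $J(-\omega)=e^{-\omega/T}J(\omega)$. Equation (S11) then gives the first line of Eq. (6). Together, these results give Eq. (7).

### D. Low-temperature limit

At $T=0$, Sec. I C gives $r=1$. The second-order effective mass is $m^*/m=1+4a^2/(3\pi^2)$ [19]. With $\langle p^2\rangle=3T/2$, it changes the mean energy by $-2a^2T/\pi^2$, so $r\simeq1-T$. Smearing of the Fermi surface enters only at higher order in $T$.

For $s$, we use the structure factor of the ideal gas at $|\epsilon|\ll Q\ll1$:

$$
\sum_{\mathbf q}n_{\mathbf q}(1-n_{\mathbf q+\mathbf Q})\,\delta\!\left(\epsilon-Q^2-2\mathbf q\cdot\mathbf Q\right)=\frac{1}{16\pi^2Q}\,\frac{\epsilon}{1-e^{-\epsilon/T}} . \tag{S17}
$$

Let $p$ and $p'$ be the components of the impurity momentum along $\mathbf Q$ before and after the collision. For $|\omega|,T\ll1$,

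$$
2\pi J(\omega)=\frac1{32\pi^3}\iint dp\,dp'\,|p-p'|\,\frac{e^{-p^2/T}}{\sqrt{\pi T}}\,\frac{\epsilon}{1-e^{-\epsilon/T}},\qquad\epsilon=\omega+p^2-p'^2 . \tag{S18}
$$

At $T=0$ and $\omega>0$, this equals $\omega^2/(64\pi^3)$.

At $\omega=0$ the integrand is symmetric in $p$ and $p'$. Averaging over their signs replaces $|p-p'|$ by $\max(|p|,|p'|)$. Taking $0<p'<p$ and changing variables from $p$ to $\epsilon$, we obtain

$$
S=\frac{4}{32\pi^3}\int_0^\infty dp'\,\frac{e^{-p'^2/T}}{\sqrt{\pi T}}\int_0^\infty\frac{\epsilon\,d\epsilon}{e^{\epsilon/T}-1}=\frac{T^2}{96\pi}. \tag{S19}
$$

Hence $s\simeq2\pi T^2/3$.

## III. Fermi-liquid theory for the weakly driven impurity

### A. Low-energy Hamiltonian

Let the undriven polarons have energies $E_{p\alpha}$ and effective masses $m^*_\alpha$, and set $T=0$. The zero crossing lies at their resonance, up to a shift much smaller than $\Omega_R$ [8]. At energies far below $E_F$,

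$$
H_{\rm eff}=\begin{pmatrix}\mu_\uparrow p^2&h\\h&\mu_\downarrow p^2\end{pmatrix}+H_{\rm bath}+\begin{pmatrix}f_\uparrow&0\\0&f_\downarrow\end{pmatrix}\delta n, \tag{S20}
$$

where $\mu_\alpha=m/m_\alpha^*$ and $h=\Omega_R/2$. This is the mobile counterpart of the spin-boson description of a static impurity [21].

The available energy is $\Omega_R$, so the recoil obeys $Q\lesssim\sqrt{\Omega_R}\ll1$. Only forward scattering at the Fermi surface contributes. For a slow polaron, isotropy makes its amplitude a constant $f_\alpha$. The bath is ideal and the impurity density vanishes, so this amplitude is unscreened and its forward limit is unambiguous.

Adding a density $dn$ at the Fermi surface shifts the polaron energy by $f_\alpha\,dn$. Since $dn/dE_F=1/(4\pi^2)$, we have [13]

$$
f_\alpha=4\pi^2\nu_\alpha,\qquad\nu_\alpha=dE_{p\alpha}/dE_F .
$$

Although $f_\uparrow$ is not small, Eq. (S18) gives $J(\omega)\propto\omega^2$. The dimensionless coupling at the Rabi frequency is therefore $f^2J(\Omega_R)/\Omega_R=O(\Omega_R)$, and emission of further pairs is suppressed. The drive can also create a pair directly, but that vertex is smaller than $f$ by a factor of order $\Omega_0$. The golden rule thus becomes exact as $\Omega_0\to0$.

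### B. Decay rate

The initial state is an equal superposition of the two branches of Eq. (S20) at $p=0$. The lower branch is the ground state and cannot emit. The coherence therefore decays at half the decay rate of the upper branch, and that rate is $\Gamma$.

Let $z=Q^2$. Let the lower branch at momentum $Q$ have energy $e$ and spinor $(u_Q,-v_Q)$. Its matrix element with the upper branch at rest is $(f_\uparrow u_Q-f_\downarrow v_Q)/\sqrt2$, and the emitted pair carries the energy $h-e$. Equation (S17) then gives

$$
\Gamma=\frac1{64\pi^3}\int_{e<h}dz\,(f_\uparrow u_Q-f_\downarrow v_Q)^2\,(h-e). \tag{S21}
$$

The recoil energy is comparable to $h$, so the dependence of the spinor on $Q$ must be kept. Set $\tau=u_Q/v_Q$ and $\eta=m_\uparrow^*/m_\downarrow^*$. The eigenvalue equations are $\mu_\uparrow z-e=h/\tau$ and $\mu_\downarrow z-e=h\tau$. They give

$$
z=\frac{h\,(\tau-1/\tau)}{\mu_\uparrow(\eta-1)},\qquad h-e=\frac{h\,(1+\tau)(\eta-\tau)}{\tau(\eta-1)} .
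$$

Thus $\tau$ runs from $1$ to $\eta$. Using $v_Q^2=1/(1+\tau^2)$, we obtain

$$
\Gamma=\frac{\pi}{16}\,\Omega_R^2\,\frac{m_\uparrow^*/m}{(\eta-1)^2}\int_1^\eta d\tau\left(\nu_\uparrow-\frac{\nu_\downarrow}{\tau}\right)^2\frac{(1+\tau)(\eta-\tau)}{\tau}. \tag{S22}
$$

For $y=0$ we have $\nu_\downarrow=0$ and $\eta=m^*/m$. The integral is then $\nu_\uparrow^2[\eta\ln\eta+(\eta-1)(\eta-3)/2]$, which gives Eq. (8).

The decay products cannot return to the upper branch, because they lack the energy. They add to $\mathcal M(t)$ a non-oscillating transient no larger than $|\eta^2-1|/(\eta^2+1)$.

### C. Comparison with the $T$ matrix and thermal estimate

In the non-self-consistent $T$ matrix, the internal impurity line does not interact with the bath. For $y=0$ and $\Delta=E_p$, the only open internal state has an $\uparrow$ weight of about $\Omega_0^2/(4E_p^2)$. Multiplying by the phase space $J\propto\Omega_0^2$ gives a width of order $\Omega_0^4$. In Eq. (S21), by contrast, the $\uparrow$ weight of the final state is of order one.

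At $T>0$, the mass difference also gives the impurities a spread of detunings, and the signal is no longer a single damped cosine. The following estimate neglects this by setting $m^*=m$, so it is not a controlled limit at unitarity. It parallels the Fermi-liquid treatment of undriven decoherence in Ref. [22].

For $y=0$ and $m^*=m$, elastic collisions act identically on the two branches and preserve the total coherence. Only collisions that change the branch damp it. The initial decay rate is

$$
\Gamma=\frac{\pi}{2}f_\uparrow^2\left[J(\Omega_R)+J(-\Omega_R)\right].
$$

For $\Gamma\ll\Omega_R\ll T$, Eq. (S19) gives $\Gamma=f_\uparrow^2S/2=\pi^3\nu_\uparrow^2T^2/12$. This is half the mean collisional linewidth $f_\uparrow^2S$, as in the Bloch equations with pure dephasing. For $\nu_\uparrow=-0.61$ and $T=0.25$, it equals $0.06$, the value quoted in the main text.
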